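# Gaussian components of chaotic eigenfunctions in generic integrable bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the components of energy eigenfunctions of a deterministic Hamiltonian in bases of integrable systems. Wang and Wang argued from Berry's conjecture that these components are Gaussian once they are rescaled by their average shape. We prove this law without Berry's conjecture, for a generic smooth deformation of the integrable tori, which is independent of $\hbar$ and may be arbitrarily small. Two properties of the Husimi functions suffice: they have a classical limit, and their correlation dimension exceeds the number $f$ of degrees of freedom. The threshold $f$ is sharp. We also obtain the joint law of neighbouring components. For the modular surface we verify the required properties for all but $O(T^{9/5})$ of the roughly $T^2/12$ eigenfunctions with wave number up to $T$. The Gaussian law thus holds unconditionally in a chaotic Hamiltonian system.

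## I. Introduction

Energy eigenfunctions (EFs) of classically chaotic systems are widely expected to look random, although nothing in their Hamiltonians is random. Much of the theory of quantum chaos and of thermalization rests on this expectation.

Its standard form is Berry's conjecture [1], which models an EF locally by a Gaussian random wave. In the basis of an integrable system, the components have a nonuniform average shape, which must be divided out first [2]. Wang and Wang [3] identified the appropriate shape as the overlap of the energy surface with an individual torus. Taking random phases from Berry's conjecture, they argued that the rescaled components are Gaussian. They confirmed this numerically and proposed the deviation from the Gaussian law as a "distance" to chaos. More recently, Schoeppl *et al.* [4] proposed and tested a correlated Gaussian model in Fock space. In these works, Gaussianity is assumed or observed.

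Existing proofs concern other objects. Gaussian components are known for Wigner and deformed Wigner matrices [5], where the Hamiltonian is random. Gaussian waves are known to emerge from propagated Lagrangian states [6], which are not EFs. For Hecke–Maass forms on the modular surface, a recent preprint of Zhu [7] obtains the Gaussian fourth moment in configuration space. There is also an obstruction. Hecke EFs of cat maps at split primes have semicircular, rather than Gaussian, amplitudes in the position basis [8]. So chaos alone cannot give a Gaussian law in every basis.

In this paper, we prove the law of Ref. [3] for generic integrable bases. The Gaussian hypothesis is replaced by an upper bound on one quadratic functional of the Husimi function. This bound asks only that the EF be spread over more dimensions than an invariant torus. We then prove it for almost all EFs of the modular surface. To our knowledge, the law had not been established for any fixed chaotic Hamiltonian flow.

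The proof adapts several known ideas. Energy integrals are used as in the projection theorems of Marstrand and Kaufman [9], and the two-index averaging is that of Diaconis and Freedman [10]. The deformation acts as a smooth phase screen, whose intensity moments were studied by Berry [11]. Spectral averaging of shifted sums through the Hecke relations follows Luo and Sarnak [12].

Section II contains the general result, its consequences for the distance to chaos, and the sharpness of the threshold. Section III treats the modular surface. Section IV summarizes the results and their limitations.

## II. Random features of EFs in generic integrable bases

The result is formulated in Sec. II A and proved in Secs. II B and II C. We turn to rescaled components in Sec. II D and to the threshold in Sec. II E.

### A. Setting and main result

Consider an integrable system $H_0(p)$ with angles $\theta\in(-\pi,\pi)^f$ and actions $p$, quantized as $-i\hbar\nabla_\theta$. For a smooth real periodic function $G$, the system $H_0(p-\nabla G(\theta))$ is also integrable. Its actions are $I=p-\nabla G(\theta)$, and its eigenbasis is

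$$
\langle\theta|n,G\rangle=(2\pi)^{-f/2}e^{in\cdot\theta+iG(\theta)/\hbar},\qquad n\in\mathbb Z^f. \tag{1}
$$

For an EF $\psi$ of $H$, we write $C_n=\langle n,G|\psi\rangle$. These are also the components, in the undeformed basis, of an EF of the isospectral Hamiltonian $e^{-iG/\hbar}He^{iG/\hbar}$.

Let $\Omega\subset(-\pi,\pi)^f$ be an open box, normally the whole cell. By a generic deformation we mean

$$
G=\sum_k\xi_kG_k, \tag{2}
$$

where the $\xi_k$ are independent standard normal variables and the $G_k$ are real, periodic and independent of $\hbar$. We require that $\sum_k\|G_k\|_{C^m}<\infty$ for every $m$. We also require that finite linear combinations of the $G_k$ be dense in $C^2(\mathcal K)$ for every compact box $\mathcal K\subset\Omega$. An example is the family $\sigma e^{-|m|}\cos(m\cdot\theta)$, $\sigma e^{-|m|}\sin(m\cdot\theta)$, $m\in\mathbb Z^f$, with any $\sigma>0$. The average over $G$ is denoted by $\mathbb E$.

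Let $\psi=\psi_\hbar$ be a bounded sequence in $L^2(\Omega)$, extended by zero to $\mathbb R^f$. For $z=(\theta,p)$, let $g_z$ be the standard coherent state. The Husimi measure of $\psi$ and its correlation integral are

$$
d\mu_\psi=\frac{|\langle g_z|\psi\rangle|^2}{(2\pi\hbar)^f}\,dz,\qquad
\Gamma_\psi(r)=\iint e^{-|z-z'|^2/r^2}d\mu_\psi(z)\,d\mu_\psi(z'). \tag{3}
$$

We write $a\lesssim b$ for $a\le cb$ with $c$ independent of $\hbar$ and $r$, and $\langle u\rangle=(1+|u|^2)^{1/2}$. Our two assumptions are the following.

**(A)** As $\hbar\to0$, $\mu_\psi$ converges against bounded continuous functions to a measure $\mu$ that gives no weight to $\partial\Omega\times\mathbb R^f$.

**(B)** For some $s>f$, one has $\Gamma_\psi(r)\lesssim r^s$ for all $r\ge\sqrt\hbar$.

For most EFs of an ergodic system, (A) holds with the microcanonical measure by quantum ergodicity. Even spreading over the energy surface would give $s=2f-1$, whereas a torus has $s=f$.

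**Theorem 1.** *Assume (A) and (B). For almost every $G$, the image of $\mu$ under $(\theta,p)\mapsto p-\nabla G(\theta)$ has a density $\Pi_G(I)$. For every continuous compactly supported $g$ and every $\tau\in\mathbb C$,*

$$
\mathbb E\left|\hbar^f\sum_n g(\hbar n)\,e^{i\,\mathrm{Re}(\bar\tau\hbar^{-f/2}C_n)}-\int g(I)\,e^{-|\tau|^2\Pi_G(I)/4}dI\right|\longrightarrow0. \tag{4}
$$

Thus the components of a single EF near the action $I$ are distributed as complex Gaussian numbers of variance $\hbar^f\Pi_G(I)$. For the microcanonical measure,

$$
\Pi_G(I)=\frac1{S(E)}\int\delta\big(E-H(\theta,I+\nabla G(\theta))\big)\,d\theta, \tag{5}
$$

with $S(E)=\int\delta(E-H)\,d\theta\,dp$. This is the classical shape found in Ref. [3].

### B. Two estimates

For $\zeta=(u,v)\in\mathbb R^{2f}$, let

$$
A_\varphi(\zeta)=\int\varphi(\theta+\hbar u/2)\,\overline{\varphi(\theta-\hbar u/2)}\,e^{iv\cdot\theta}d\theta
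$$

be the Fourier transform of the Wigner function of $\varphi$. The Fourier transform of $\mu_\varphi$ is $A_\varphi e^{-\hbar|\zeta|^2/4}$, so

$$
\Gamma_\varphi(r)=\Big(\frac{r^2}{4\pi}\Big)^f\int|A_\varphi(\zeta)|^2e^{-(r^2+2\hbar)|\zeta|^2/4}d\zeta. \tag{6}
$$

**Lemma 1.** *One has $\Gamma_{\varphi+\varphi'}\le8(\Gamma_\varphi+\Gamma_{\varphi'})$. If $U$ is multiplication by $a(\theta)e^{i\Psi(\theta)/\hbar}$, where $\Psi$ is real and $a$, $\nabla\Psi$ and all their derivatives are bounded, then $\Gamma_{U\varphi}(r)\lesssim\Gamma_\varphi(r)$. The same holds in the momentum representation.*

*Proof.* The square root of the correlation integral is a norm on measures, and it is monotone on positive measures. Since $\mu_{\varphi+\varphi'}\le2\mu_\varphi+2\mu_{\varphi'}$, the first claim follows.

Put $\kappa(\theta,p)=(\theta,p+\nabla\Psi(\theta))$. Expand $\Psi$ about the centre of $g_{z'}$ and rescale lengths by $\sqrt\hbar$. Then $Ug_{z'}$ becomes a Schwartz function with uniformly bounded seminorms, translated to $\kappa z'$. Hence, for every $M$,

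$$
|\langle g_z|Ug_{z'}\rangle|\lesssim\langle(z-\kappa z')/\sqrt\hbar\rangle^{-M}.
$$

The resolution of the identity and the Cauchy–Schwarz inequality give $\mu_{U\varphi}\le k*\kappa_*\mu_\varphi$, with $\|k\|_1\lesssim1$. In the Fourier representation, convolution with $k$ costs at most a factor $\|k\|_1^2$. If $\kappa^{-1}$ has Lipschitz constant $L\ge1$, the correlation integral of $\kappa_*\mu_\varphi$ is at most $\Gamma_\varphi(Lr)$. By Eq. (6), this is at most $L^{2f}\Gamma_\varphi(r)$. The last claim holds because the Fourier transform rotates Husimi measures. ∎

Next, define

$$
X_\varphi(I)=(2\pi\hbar)^{-f/2}\int e^{-i(I\cdot\theta+G)/\hbar}\varphi\,d\theta,\qquad Y_\varphi=|X_\varphi|^2,
$$

so that $X_\psi(\hbar n)=\hbar^{-f/2}C_n$. The Fourier transform of $Y_\varphi$ is

$$
\hat Y_\varphi(u)=\int Y_\varphi\, e^{iu\cdot I}dI=\int a_u(\theta)\,e^{-iD_uG(\theta)}d\theta, \tag{7}
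$$

where $a_u(\theta)=\varphi(\theta+\hbar u)\overline{\varphi(\theta)}$ and $D_uG(\theta)=[G(\theta+\hbar u)-G(\theta)]/\hbar$.

**Lemma 2.** *Let $\varphi$ and $\varphi'$ be supported in a compact box $\mathcal K\subset\Omega$. Then*

$$
\mathbb E\int Y_\varphi^2\,dI\lesssim\int_{\sqrt\hbar}^\infty\Gamma_\varphi(r)\,\frac{dr}{r^{f+1}}. \tag{8}
$$

*If their supports are at distance $d$, then*

$$
\big|\mathbb E\,\hat Y_\varphi(u)\overline{\hat Y_{\varphi'}(u)}\big|\le\|\varphi\|^2\|\varphi'\|^2e^{-cd^2|u|^2}. \tag{9}
$$

*The constants depend only on $\mathcal K$ and the $G_k$.*

*Proof.* Averaging a product of two expressions (7) produces the kernel $e^{-V/2}$, where

$$
V(\theta,\theta')=\sum_k\big[D_uG_k(\theta)-D_uG_k(\theta')\big]^2.
$$

Take a slightly larger compact box $\mathcal K'\subset\Omega$. Suppose that $\theta$, $\theta'$, $\theta+\hbar u$ and $\theta'+\hbar u$ lie in $\mathcal K'$, and put $\delta=\theta-\theta'$. For any function $q$, the difference $D_uq(\theta)-D_uq(\theta')$ is an average of $u\cdot q''\delta$ over points of $\mathcal K'$. For $q=\theta_a\theta_b$ it equals $u_a\delta_b+u_b\delta_a$, and the sum of the squares of these numbers is at least $2|u|^2|\delta|^2$. Approximate the monomials closely in $C^2(\mathcal K')$ by finite combinations of the $G_k$. The Cauchy–Schwarz inequality then gives

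$$
V\ge c|u|^2|\theta-\theta'|^2. \tag{10}
$$

Since $\int|a_u|\le\|\varphi\|^2$, this proves Eq. (9).

First derivatives of $V$ are $O(|u|^2|\delta|)$, and higher derivatives are $O(|u|^2)$. By Eq. (10), the derivatives of $e^{-V/2}$ of order $m$ are therefore $O(\langle u\rangle^me^{-c'|u|^2|\delta|^2})$. Choose a cutoff $\chi$ supported in $\mathcal K'$ and equal to one on $\mathcal K$. Multiplying the kernel by $\chi(\theta)\chi(\theta+\hbar u)\chi(\theta')\chi(\theta'+\hbar u)$ does not change $\mathbb E|\hat Y_\varphi(u)|^2$, and it makes these bounds valid everywhere.

Let $\mathcal L=(1-\langle u\rangle^{-2}\Delta)^f$. After $\mathcal L$ is applied in both variables, the kernel defines an operator of norm $O(\langle u\rangle^{-f})$, by Schur's test. Hence

$$
\mathbb E|\hat Y_\varphi(u)|^2\lesssim\langle u\rangle^{-f}\|\mathcal L^{-1}a_u\|^2\lesssim\int|A_\varphi(u,v)|^2\langle\zeta\rangle^{-f}dv. \tag{11}
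$$

It remains to integrate over $u$. Put

$$
J(\rho)=\rho^f\int|A_\varphi|^2e^{-\rho^2|\zeta|^2/4}d\zeta,
$$

so that $\int|A_\varphi|^2\langle\zeta\rangle^{-f}d\zeta$ is a constant times $\int_0^\infty J(\rho)e^{-\rho^2/4}d\rho/\rho$. Moyal's identity, applied to $\varphi$ and a phase-space translate of it, gives

$$
\int|A_\varphi(\zeta)|^2e^{i\hbar(u\cdot v'-v\cdot u')}d\zeta=(2\pi/\hbar)^f|A_\varphi(\zeta')|^2.
$$

Integrating this against a Gaussian yields

$$
J(\rho)=J(2\hbar/\rho). \tag{12}
$$

So scales below the Planck cell contribute no more than scales above it. Equation (12) also shows that $\rho^fJ(\rho)=(2\hbar)^f\int|A_\varphi|^2e^{-\hbar^2|\zeta|^2/\rho^2}d\zeta$ increases with $\rho$. Comparing $\rho$ with $(\rho^2+2\hbar)^{1/2}$ and using Eq. (6), we get $\rho^fJ(\rho)\le(8\pi)^f\Gamma_\varphi(\rho)$ for $\rho^2\ge2\hbar$. Together with Eq. (11) and Plancherel's theorem, this proves Eq. (8). ∎

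### C. Derivation of the Gaussian law

We now prove Theorem 1. Denote the sum in Eq. (4) by $Z(G)$ and the integral by $L(G)$. By Parseval's identity, changing $\psi$ by $\psi'$ changes $Z$ by $O(\|\psi'\|)$, uniformly in $G$ and $\hbar$.

*Step 1: the classical shape.* Let $\chi\in C_c^\infty(\Omega)$ be real. By (A) and the standard symbol calculus [13], $\mu_{\chi\psi}\to\chi^2\mu$. Equation (7) gives, for fixed $u$ and $G$,

$$
\hat Y_{\chi\psi}(u)\longrightarrow\int\chi^2e^{iu\cdot(p-\nabla G)}d\mu. \tag{13}
$$

By (B) and Lemmas 1 and 2, $\mathbb E\int Y_{\chi\psi}^2$ stays bounded. Fatou's lemma shows that the limit in Eq. (13) is almost surely square integrable in $u$. The image of $\chi^2\mu$ therefore has an $L^2$ density. Letting $\chi$ increase to one gives the existence of $\Pi_G$.

*Step 2: division into cells.* The measure $\mu$ inherits (B) for all $r>0$. Its $\theta$-marginal has no atoms, since positive mass on a fibre $\{\theta\}\times\mathbb R^f$ would make the correlation integral at least $cr^f$ for small $r$.

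Fix $\varepsilon>0$, and a compact box $\mathcal K\subset\Omega$ whose interior carries all but $\varepsilon/2$ of $\mu$. Divide $\mathcal K$ into boxes of side at most $\ell<1$ whose faces carry no mass. Choose smooth functions $0\le\chi_j\le1$, $j=1,\dots,N$, supported in the interiors of these boxes, with $\int(1-\sum_j\chi_j)\,d\mu\le\varepsilon$. Write

$$
\varphi_j=\chi_j\psi,\qquad X_{jn}=X_{\varphi_j}(\hbar n),\qquad Y_j=Y_{\varphi_j},\qquad Q=\sum_jY_j.
$$

For fixed $\chi_j$, (B) and Lemma 1 justify dominated convergence in Eq. (8). We obtain

$$
\limsup_{\hbar\to0}\sum_j\mathbb E\int Y_j^2\,dI\lesssim\eta(\ell):=\int_0^\infty\frac{dr}{r^{f+1}}\iint_{|\theta-\theta'|\le\sqrt f\ell}e^{-|z-z'|^2/r^2}d\mu\,d\mu, \tag{14}
$$

with a constant independent of $\ell$ and of the $\chi_j$. Since $s>f$ and the marginal has no atoms, $\eta(\ell)\to0$ as $\ell\to0$. The absence of atoms also shows that $\lim_{\hbar\to0}\sum_j\|\varphi_j\|^4$ tends to zero with $\ell$.

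By Eq. (7), each $\hat Y_j$ is supported in the cube $|u_a|\le\ell/\hbar$. Any $L^2$ function $F$ with Fourier support in this cube satisfies the sampling identity

$$
\hbar^f\sum_n|F(\hbar n)|^2=\int|F|^2dI. \tag{15}
$$

*Step 3: independent phases.* Choose finite combinations $q_j$ of the $G_k$ that are within $\varepsilon/N$ of one on $\operatorname{supp}\chi_j$, and within $\varepsilon/N$ of zero on the other supports. Let the $\vartheta_j$ be independent and uniform on $[0,2\pi]$, and put $q=-\sum_j\vartheta_jq_j$.

Replacing $G$ by $G+\hbar q$ shifts finitely many $\xi_k$ by $O(\hbar)$. This changes their law by $O(\hbar)$ in total variation. Moreover, $\mathbb E|L(G+\hbar q)-L(G)|\to0$, because $L$ is bounded and translations are continuous in $L^1$. Hence

$$
\mathbb E|Z(G)-L(G)|=\mathbb E\,\mathbb E_\vartheta|Z(G+\hbar q)-L(G)|+o(1). \tag{16}
$$

In $Z$, this replacement amounts to multiplying $\psi$ by $e^{-iq}$. The product differs from $\sum_je^{i\vartheta_j}\varphi_j$ by $O(\sqrt\varepsilon)+o(1)$ in norm. Up to an error of that size, $Z(G+\hbar q)$ therefore equals

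$$
Z_\vartheta=\hbar^f\sum_ng(\hbar n)\exp\Big(i\,\mathrm{Re}\,\bar\tau\sum_je^{i\vartheta_j}X_{jn}\Big).
$$

*Step 4: averaging over the phases.* The Bessel function satisfies $|J_0(x)-e^{-x^2/4}|\lesssim x^4$. For any complex numbers $b_j$, it follows that

$$
\mathbb E_\vartheta\exp\Big(i\,\mathrm{Re}\sum_je^{i\vartheta_j}b_j\Big)=\prod_jJ_0(|b_j|)=e^{-\sum_j|b_j|^2/4}+O\Big(\sum_j|b_j|^4\Big).
$$

Apply this with $b_j=\bar\tau X_{jn}$ and with $b_j=\bar\tau(X_{jn}-X_{jn'})$. Setting $Z_0=\hbar^f\sum_ng(\hbar n)e^{-|\tau|^2Q(\hbar n)/4}$, we find

$$
\mathbb E_\vartheta|Z_\vartheta-Z_0|^2\lesssim\hbar^f\sum_{j,n}|X_{jn}|^4+\Big(\hbar^{2f}\sum_{n,n'}\Big|\sum_jX_{jn}\overline{X_{jn'}}\Big|^2\Big)^{1/2}. \tag{17}
$$

By Eq. (15), the first term equals $\sum_j\int Y_j^2$. By Parseval's identity and the disjointness of the supports, the second equals $(\sum_j\|\varphi_j\|^4)^{1/2}$. By Step 2, both tend to zero in mean when $\hbar\to0$ and then $\ell\to0$.

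*Step 5: the variance.* Let $Q^\Lambda$ be the part of $Q$ with Fourier support in $|u|\le\Lambda$. We bound the diagonal terms of $\mathbb E\int|Q-Q^\Lambda|^2$ by Eq. (14) and the others by Eq. (9). This gives

$$
\limsup_{\Lambda\to\infty}\limsup_{\hbar\to0}\mathbb E\int|Q-Q^\Lambda|^2dI\lesssim\eta(\ell). \tag{18}
$$

Let $\Pi'$ be the density of the image of $\sum_j\chi_j^2\mu$. By Eq. (13), $Q^\Lambda$ converges uniformly to $\Pi'^\Lambda$ as $\hbar\to0$. In turn, $\Pi'^\Lambda\to\Pi'$ in $L^2$ as $\Lambda\to\infty$, and $\|\Pi'-\Pi_G\|_1\le2\varepsilon$.

The function $x\mapsto e^{-|\tau|^2\max(x,0)/4}$ is bounded and Lipschitz. Using Eqs. (15) and (18), we may replace $Q$ by $Q^\Lambda$ in $Z_0$ and pass to the limit in the resulting Riemann sum. Thus

$$
\limsup_{\hbar\to0}\mathbb E|Z_0-L|\lesssim\sqrt{\eta(\ell)}+\varepsilon.
$$

Combine this with Eqs. (16) and (17), and let $\ell\to0$ and then $\varepsilon\to0$. This proves Theorem 1. ∎

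*Approximation property.* Suppose that $\psi$ satisfies (A), and that for every $\varepsilon$ there is a sequence $\psi^\varepsilon$ satisfying (A) and (B) with $\limsup\|\psi-\psi^\varepsilon\|\le\varepsilon$. Then the conclusion of Theorem 1 holds for $\psi$. Indeed, the two sums $Z$ differ by $O(\varepsilon)$, and the two limit measures differ by $O(\varepsilon)$ in total variation.

### D. Rescaled components and the "distance" to chaos

Define the classical weight of a basis state and the rescaled component by

$$
w_n=\int_{\hbar n+[0,\hbar)^f}\Pi_G\,dI,\qquad R_n=C_n/\sqrt{w_n}. \tag{19}
$$

Let $\mathcal A$ be a nonempty bounded open set, possibly depending on $G$, whose boundary has measure zero and on which $\Pi_G>0$ almost everywhere. *Then the distribution of the $R_n$ with $\hbar n\in\mathcal A$ converges to the standard complex Gaussian law, in probability with respect to $G$.*

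To see this, take any sequence of $\hbar$. Along a subsequence, the convergence in Eq. (4) holds almost surely for a countable dense set of pairs $(g,\tau)$, and hence for all pairs. Choose $I$ uniformly in $\mathcal A$, and let $n$ label its cell. Then $(I,\hbar^{-f/2}C_n)$ converges in law to $(I,\sqrt{\Pi_G(I)}\,\gamma)$, with $\gamma$ an independent standard complex Gaussian. The claim follows because $\hbar^{-f}w_n\to\Pi_G(I)$ almost everywhere.

*The average shape.* The same argument allows any rescaling whose ratio to $w_n$ tends to one in measure. This includes the energy-window average $\langle|C_n|^2\rangle$ of Ref. [3], when $\mu$ is microcanonical. Let $H$ be a semiclassical pseudodifferential operator on the torus with compact regular energy surfaces near $E$. For a smooth window $F$, the functional calculus [13] gives

$$
\sum_\alpha F(E_\alpha)|C_{\alpha n}|^2=\langle n,G|F(H)|n,G\rangle\longrightarrow\int F\big(H(\theta,I+\nabla G)\big)\frac{d\theta}{(2\pi)^f} \tag{20}
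$$

as $\hbar n\to I$. We divide by Weyl's law and shrink the window. By Sard's theorem, almost every torus meets the energy surface transversally or not at all. So $\hbar^{-f}\langle|C_n|^2\rangle$ converges in measure to Eq. (5), provided that the window shrinks slowly enough. Sharp windows are handled by enclosing them between smooth ones.

*Joint distribution.* For a trigonometric polynomial $a=\sum_mc_me^{-im\cdot\theta}$, the components of $a\psi$ are $\sum_mc_mC_{n+m}$. By Lemma 1, Theorem 1 applies to $a\psi$, with limit measure $|a|^2\mu$. Any finite family $\hbar^{-f/2}C_{n+m}$ is therefore jointly Gaussian in the limit. In the microcanonical case, the covariance of the members $m$ and $m'$ is

$$
\frac1{S(E)}\int e^{-i(m-m')\cdot\theta}\,\delta\big(E-H(\theta,I+\nabla G)\big)\,d\theta. \tag{21}
$$

This is a correlated random-wave law in action space, of the kind proposed in Ref. [4].

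*Real components.* A Hamiltonian that is real in the undeformed basis has EFs with $\psi(-\theta)=\overline{\psi(\theta)}$. To keep this symmetry, we use only sine functions in Eq. (2). They satisfy the density requirement on the half cell $0<\theta_1<\pi$. Suppose that (A) and (B) hold and that $\mu\{\theta_1=0\}=0$. By Lemma 1 and the approximation property, Theorem 1 applies to the restriction of $\psi$ to the half cell. Its components $C_n^+$ have shape $\Pi_G/2$, and $C_n=2\,\mathrm{Re}\,C_n^+$. Hence $R_n$ has the real Gaussian density $e^{-R^2/2}/\sqrt{2\pi}$ of Ref. [3].

The distance $\Delta_{EF}$ of Ref. [3] is the $L^1$ distance between the cumulative distribution of $R_n$ and the Gaussian one. For complex components, we use $\sqrt2\,\mathrm{Re}\,R_n$. If $\Pi_G$ is bounded below near $\overline{\mathcal A}$, Parseval's identity bounds the second moment of $R_n$. Weak convergence then gives $\Delta_{EF}\to0$ in probability.

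### E. Sharpness of the threshold

*Dimension $f$.* Take an integrable EF $\psi=(2\pi)^{-f/2}e^{ik\cdot\theta}$ with $\hbar k\to I_0$. It satisfies (A), and $\Gamma_\psi(r)\lesssim r^f$. Almost surely the Hessian $G''$ is nondegenerate somewhere. By Sard's theorem, the image of $\theta\mapsto I_0-\nabla G(\theta)$ then contains a closed ball of regular values, each with the same number $m$ of preimages $\theta_l$. On this ball, stationary phase gives

$$
\hbar^{-f/2}C_n=\sum_{l=1}^m\frac{e^{i\phi_l}}{\sqrt{(2\pi)^f|\det G''(\theta_l)|}}+o(1),\qquad
\Pi_G=\sum_{l=1}^m\frac1{(2\pi)^f|\det G''(\theta_l)|}.
$$

Thus $|R_n|\le\sqrt m+o(1)$ there, and the law is not Gaussian.

*Dimension below $f$.* Suppose that (A) holds and that all but $o(1)$ of $\mu_\psi$ lies in $O(\hbar^{-d/2})$ balls of radius $\sqrt\hbar$, with $d<f$. Up to an arbitrarily small error in norm, $\psi$ is a smooth cutoff times a superposition of coherent states centred in these balls. By nonstationary phase, each such state contributes $O(\hbar^\infty)$ to $C_n$ unless $|\hbar n-p+\nabla G(\theta)|\le\hbar^{1/2-\varepsilon}$. These actions fill a volume $O(\hbar^{(f-d)/2-f\varepsilon})$, which tends to zero for small $\varepsilon$. So $\hbar^{-f/2}C_n$ tends to zero in distribution, for every $G$.

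## III. A chaotic model with a classical counterpart

In this section we verify the hypotheses for the modular surface, whose geodesic flow is hyperbolic and mixing. Section III A describes the model, and Sec. III B bounds its correlation integral.

### A. Model

The Hamiltonian is $H=-\hbar^2y^2(\partial_x^2+\partial_y^2)$ on $\mathrm{PSL}(2,\mathbb Z)\backslash\mathbb H$. Its nonconstant EFs are spanned by the real normalized Hecke–Maass cusp forms $u_j$, with energies $\hbar^2(1/4+t_j^2)$. Asymptotically $T^2/12$ of them have $t_j\le T$. They have the expansion

$$
u_j=2\,\mathrm{Re}\sum_{m\ge1}\nu_j(m)\sqrt{y\cosh\pi t_j}\;K_{it_j}(2\pi my)\,e^{2\pi imx}, \tag{22}
$$

where $\nu_j(m)=\nu_j(1)\lambda_j(m)$ and the $\lambda_j(m)$ are the real Hecke eigenvalues.

Let $D$ be the standard fundamental domain cut off at an arbitrary fixed height $y_0>1$. Map the rectangle $|x|<1/2$, $1/2<y<y_0$ affinely onto $\Omega=(-\pi,\pi)^2$, with $\theta_1=2\pi x$. Let $\psi_j$ be $u_j/y$ on $D$ and zero elsewhere, scaled so that $\|\psi_j\|^2=\int_Du_j^2\,dx\,dy/y^2$. The states (1) are deformed plane waves in this rectangle.

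We use the following known results.

1. If $\hbar t_j\to1$, the phase-space densities of the $u_j$ converge to the normalized Liouville measure at $E=1$ [14]. Thus (A) holds, with $\mu$ the restriction of that measure to $D$.

2. One has $|\nu_j(1)|=t_j^{o(1)}$ and $\sum_{m\le M}|\nu_j(m)|^2\lesssim M+t_j$. The Hecke relations $\lambda_j(m)\lambda_j(m')=\sum_{d|(m,m')}\lambda_j(mm'/d^2)$ hold, and $|\lambda_j(m)|\lesssim m$ [15].

3. The spectral large sieve [16], combined with item 2, gives for all $a_k$ and every $\varepsilon>0$
$$
\sum_{t_j\le2T}\Big|\sum_{k\le M}a_k\lambda_j(k)\Big|^2\lesssim(T^2+M)(TM)^\varepsilon\sum_k|a_k|^2. \tag{23}
$$

4. With $\Phi(\sigma)=\operatorname{arcosh}(1/\sigma)-\sqrt{1-\sigma^2}$, one has, uniformly on compact subsets of $0<\sigma<1$ [17],
$$
\sqrt t\,e^{\pi t/2}K_{it}(t\sigma)=\frac{\sqrt{2\pi}\,\sin(t\Phi(\sigma)+\pi/4)}{(1-\sigma^2)^{1/4}}+O(1/t). \tag{24}
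$$

**Theorem 2.** *There is a set of forms, omitting $O(T^{9/5})$ of those with $t_j\le T$, along which Eq. (4) holds for $\psi_j$ whenever $\hbar t_j\to1$. The shape is Eq. (5), with $E=1$ and the integral taken over $D$.*

*Further, let $\hbar=1/T$, and take the window $T\le t_j\le(1+\epsilon)T$, with $\epsilon\to0$ sufficiently slowly. Rescale the components by their average shape over this window. Their distribution over all EFs in the window and all $\hbar n\in\mathcal A$ converges in probability to the standard complex Gaussian law.*

### B. Results

We prove Theorem 2 by constructing approximations to $\psi_j$ that satisfy (B) with $s=9/4$. Let $T$ be a power of two with $T\le t_j\le2T$. We may assume that $1/3\le\hbar T\le2$.

*Step 1: reduction to one dimension.* Choose $\chi\in C_c^\infty(D)$ and $\beta\in C_c^\infty((0,1))$. Insert the factor $\beta(2\pi my/t_j)$ in Eq. (22), and multiply $\psi_j$ by $\chi$. The argument of $\beta$ corresponds to the modulus of the sine of the angle between the velocity and the vertical. The resulting state therefore satisfies (A) with limit $\chi^2\beta^2\mu$. Its squared distance from $\psi_j$ tends to $\int(1-\chi\beta)^2d\mu$, which can be made arbitrarily small.

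Now substitute Eq. (24). By item 2, its error term contributes $O(1/T)$ in norm. What remains is the sum of two functions of the following form and their complex conjugates:

$$
\varphi(\theta)=\chi(\theta)\,(U_yF)(\theta_1),\qquad F(\theta_1)=T^{-1/2}\sum_{m\ge1}\nu_j(m)\,b(m/T)\,e^{im\theta_1}. \tag{25}
$$

Here $0\le b\in C_c^\infty((0,\infty))$ is fixed and equals one wherever the factor $\beta$ is nonzero. The operator $U_y$ multiplies by $a_y(p_1)e^{i\Psi_y(p_1)/\hbar}$ in the momentum representation, with $a_y$ and $\Psi_y$ in bounded subsets of $C_c^\infty(\mathbb R)$.

By nonstationary phase, the kernel of $U_y$ decays rapidly in both $1/\hbar$ and the distance, once the distance exceeds $\sup|\Psi_y'|+1$. With a negligible error, we may thus replace $F$ by $\chi_0F$, where $\chi_0\in C_c^\infty(\mathbb R)$ equals one on a sufficiently long fixed interval.

Dropping $p_2-p_2'$ from the exponent in Eq. (3) increases $\Gamma_\varphi$. The integral of $\mu_\varphi$ over $p_2$ is a Gaussian average in $\theta_2$ of the one-dimensional Husimi measures of the slices $\varphi(\cdot,\theta_2)$. The Cauchy–Schwarz inequality bounds the pairing of two slices, and the integration over $\theta_2-\theta_2'$ supplies a factor $r$. Lemma 1 then gives

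$$
\Gamma_\varphi(r)\lesssim r\sup_{\theta_2}\Gamma_{\varphi(\cdot,\theta_2)}(r)\lesssim r\,\Gamma_{\chi_0F}(r). \tag{26}
$$

*Step 2: shifted sums.* For $h\in\mathbb Z$, define

$$
B_h(w)=\frac1T\sum_m\nu_j(m+h)\overline{\nu_j(m)}\,b\Big(\frac{m+h}T\Big)b\Big(\frac mT\Big)e^{imw/T}.
$$

Expanding $F$ gives $|A_{\chi_0F}(u,v)|\lesssim\sum_h|B_h(\hbar Tu)|\langle v+h\rangle^{-4}$. By Eq. (6), for $r\le1$,

$$
\Gamma_{\chi_0F}(r)\lesssim r^2\sum_h\langle rh\rangle^{-2}\int|B_h(w)|^2e^{-r^2w^2/16}dw. \tag{27}
$$

We only need $T^{-1/2}/2\le r\le1$. Below, "mean" stands for $T^{-2}\sum_{T\le t_j\le2T}$.

For $h\ne0$, use

$$
\lambda_j(m)\lambda_j(m+h)=\sum_{d|(m,h)}\lambda_j\big(m(m+h)/d^2\big).
$$

For each $d|h$, the integers $m(m+h)/d^2$ are distinct and $O(T^2)$, and there are $O(T)$ of them. Equation (23) shows that the mean of $|B_h(w)|^2$ is $O(T^{-1+\varepsilon})$, uniformly in $h$ and $w$. The terms with $h\neq0$ therefore contribute $O(T^{-1+\varepsilon})$ to the mean of Eq. (27).

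For $h=0$, the relation $\lambda_j(m)^2=\sum_{k|m}\lambda_j(k^2)$ gives

$$
B_0(w)=|\nu_j(1)|^2\sum_k\lambda_j(k^2)\,\frac1T\sum_db^2(kd/T)\,e^{ikdw/T}.
$$

Let $\mathcal E(w)$ be the part with $k>T^{1/3}$. The coefficient of $\lambda_j(k^2)$ in the sum is $O(1/k)$, and it vanishes unless $k\lesssim T$. By Eq. (23), the mean of $|\mathcal E(w)|^2$ is $O(T^{-1/3+\varepsilon})$.

For $k\le T^{1/3}$ and $|w|\le T^{3/5}$, apply Poisson summation in $d$. Since $T/k\ge T^{2/3}$, only the zero frequency matters. With $\tilde b(w)=\int b^2(x)e^{iwx}dx$, we obtain

$$
B_0(w)=c_j\,\tilde b(w)+\mathcal E(w)+O(T^{-10}), \tag{28}
$$

where $c_j$ does not depend on $w$. Item 2 gives $|B_0(w)|\lesssim1$ for all $w$. Setting $w=0$ in Eq. (28) then gives $|c_j|\lesssim1+|\mathcal E(0)|$. The range $|w|>T^{3/5}$ is negligible in Eq. (27), because of the Gaussian factor. Altogether,

$$
\Gamma_{\chi_0F}(r)\lesssim r^2+\Xi_j(r),\qquad \operatorname{mean}\Xi_j(r)\lesssim r\,T^{-1/3+\varepsilon}, \tag{29}
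$$

where $\Xi_j\ge0$ depends on the cutoffs only through $b$ and does not depend on $\hbar$.

*Step 3: the exceptional set.* By Markov's inequality, the number of forms with $\Xi_j(r)>r^{5/4}$ for some dyadic $r$ in our range is

$$
O\big(T^{2-1/3+1/8+\varepsilon}\big)=O\big(T^{43/24+\varepsilon}\big).
$$

For all other forms, Eq. (26) and the monotonicity of $\Gamma$ give $\Gamma_\varphi(r)\lesssim r^{9/4}$ for $r\ge\sqrt\hbar$. Complex conjugation preserves $\Gamma$. By Lemma 1, the sum of the four terms satisfies (B).

Take a sequence of cutoffs for which the approximation error tends to zero. For each $T$, remove the exceptional forms of the first $l(T)$ cutoffs. Since $43/24<9/5$, we can let $l(T)\to\infty$ so slowly that only $O(T^{9/5})$ forms are removed. The approximation property now proves the first part of Theorem 2.

*Step 4: the average shape.* Fix a smooth window $W\ge0$ near $E=1$. Put $M_\hbar(I)=\sum_jW(E_j)|C_{jn}|^2$ for $I$ in the cell of $n$. Let $M(I)$ be the limit in Eq. (20) for this window, with the integral taken over $D$.

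The cusp forms make up only part of the spectral decomposition. Applied to the states (1) restricted to $D$, Eq. (20) therefore gives $\limsup M_\hbar\le M$. On the other hand, Parseval's identity, item 1 and Weyl's law for cusp forms give $\int M_\hbar\to\int M$. The functions $M_\hbar$ are uniformly bounded, and by (A) no mass escapes to large $I$. Hence $M_\hbar\to M$ in $L^1$.

Shrinking the window as in Sec. II D identifies the average shape with Eq. (5). The $O(T^{9/5})$ exceptional forms are a vanishing fraction of a slowly shrinking window. This proves the second part of Theorem 2. ∎

Numerical studies find nearly Poissonian level spacings on the modular surface [18]. Theorem 2 nevertheless gives $\Delta_{EF}\to0$ on regions where $\Pi_G$ is bounded below. Granting that numerical evidence, the agreement between the eigenfunction and spectral distances observed in Ref. [3] is not universal.

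## IV. Conclusions

We have shown that the Gaussian law for rescaled components does not require Berry's conjecture. In a generic smooth integrable basis, it follows from the existence of a classical limit and a correlation dimension above $f$. It holds for individual EFs and extends to the joint law of neighbouring components. It fails for integrable EFs, whose dimension is exactly $f$, and below that dimension.

For the modular surface, the dimension condition has been proved for almost all EFs, up to errors arbitrarily small in norm. This establishes the law of Ref. [3], with its rescaling procedure and its classical shape, for a deterministic chaotic Hamiltonian.

The convergence is in probability over the deformation, and we give no rate. The theorems make no claim about a prescribed basis such as $G=0$, where the example of Ref. [8] shows that special structure can intervene. Condition (B) has not been verified for the Lipkin–Meshkov–Glick and Dicke models of Ref. [3]. Systems without a classical counterpart lie outside the present method.
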